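\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{thm}

\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\ann}{\operatorname{ann}}
\newcommand{\sExt}{\mathcal{E}\mathit{xt}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fq}{\mathfrak{q}}

\begin{document}

\title[A short proof of Macaulayfication]
{A short proof of Macaulayfication\\ for quasi-projective schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

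\begin{abstract}
To Macaulayfy a Noetherian scheme is to find a Cohen-Macaulay scheme
which is proper and birational over it. For quasi-projective schemes over
a ring with a dualizing complex, Kawasaki did this first when the
non-Cohen-Macaulay locus has dimension at most~$2$, and later in general.

We give a short proof of the general statement. We use Kawasaki's
blowing-up, and show that it is Cohen-Macaulay by one induction on its
local equations. Neither d-sequences nor the cohomology of Rees algebras
are needed.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{Macaulayfication} of a Noetherian scheme $X$ is a proper birational
morphism $Y\to X$ whose source is Cohen-Macaulay. Here birational means that
the morphism is an isomorphism over a dense open set whose inverse image is
dense. The problem of constructing one goes back to Faltings~\cite{Fal}. He
solved it when $X$ is quasi-projective over a ring with a dualizing complex
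and the non-Cohen-Macaulay locus $V$ of $X$ has dimension at most~$1$.
Related blowing-ups were studied by Goto~\cite{GotoB} and
Brodmann~\cite{Bro}.

Kawasaki~\cite[Theorem~1.1]{Kaw98} reached the case $\dim V\le 2$, under the
assumption that $u(p)=v(p)+\dim\overline{\{p\}}$ is locally constant on~$V$,
where $v$ is the codimension function of a dualizing complex. He gave a
second proof in~\cite{Kaw96} and removed all conditions on $V$
in~\cite{Kaw00}. The core of the last paper is a local theorem: for suitable
parameters $x_1,\dots,x_r$ of a local ring, the blowing-up with center
\[
  (x_1)(x_1,x_2)\cdots(x_1,\dots,x_r)
\]
is Cohen-Macaulay. \v{C}esnavi\v{c}ius~\cite{Ces} used this theorem, which
is reviewed in \cite[Theorem~3.14]{Ces}, to Macaulayfy every quasi-excellent
Noetherian scheme without changing its Cohen-Macaulay locus. More recently
MacBrough~\cite[Theorem~4.1]{Mac} obtained normal Macaulayfications of
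reduced schemes that are flat, separated and of finite type over an infinite
field or a discrete valuation ring of mixed characteristic. That statement
does not cover a general base ring, and we have not compared its proof with
ours.

Our purpose is to give a short proof of the following theorem of Kawasaki.

\begin{thm}\label{mthm}
Every quasi-projective scheme $X$ over a Noetherian ring with a dualizing
complex has a Macaulayfication.
\end{thm}

Since nothing is assumed about $V$ or $u$, this contains
\cite[Theorem~1.1]{Kaw98}.

The difficulty lies in the local theorem. The proofs in \cite{Kaw98,Kaw00}
blow up the factors of the center one after another and follow local
cohomology up the resulting tower. For this they need the theory of
d-sequences and a series of colon identities for powers and products of
ideals generated by parameters.

We instead write down the $r-1$ evident equations of the whole tower at
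once. They define a local ring $L$, and the local ring of the blowing-up is
$L$ modulo its $x_1$-torsion. The point is to keep this torsion until the
last step. The rings $L/(x_1,\dots,x_i)L$ then have explicit presentations,
and we show that they are Cohen-Macaulay by \emph{descending} induction
on~$i$. The inductive step and the final removal of the torsion both follow
from one elementary fact, Lemma~\ref{lem:key}.

This induction, Proposition~\ref{prop:main}, is what we believe to be new.
The center is Kawasaki's, and the condition on the parameters comes from the
p-standard systems of parameters of Cuong~\cite{Cuo}. The global choice of
the center in Section~\ref{sec:proof} follows the method of Faltings and
Kawasaki. No result of the papers cited above is used in the proof. We rely
only on textbook facts about depth, Koszul complexes and local cohomology
\cite{BH,Mat}, about blowing-ups, and about dualizing complexes~\cite{RD}.

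All local rings below are Noetherian. Elements $f_1,\dots,f_j$ of the maximal
ideal of a local ring $B$ form a \emph{subsystem of parameters} if
$\dim B/(f_1,\dots,f_j)=\dim B-j$, that is, if they can be extended to a
system of parameters. An element and its images under ring homomorphisms are
denoted by the same letter.

\section{Preliminaries}

This section contains three lemmas on a local ring $B$ with maximal ideal
$\fn$ and dimension~$n$. They concern two ideals studied by
Schenzel~\cite{Sch}.

\begin{dfn}
We put
\[
  \fa(B)=\prod_{p=0}^{n-1}\ann H^p_\fn(B).
\]
We denote by $\fb(B)$ the ideal of all $x\in B$ such that
\[
  (f_1,\dots,f_{j-1}):f_j\ \subseteq\ (f_1,\dots,f_{j-1}):x
\]
for every subsystem of parameters $f_1,\dots,f_j$ with $j\ge1$.
\end{dfn}

Thus $\fa(B)=B$ exactly when $B$ is Cohen-Macaulay. The ideal $\fb(B)$ passes
to quotients: if $g_1,\dots,g_k$ is a subsystem of parameters and
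$B'=B/(g_1,\dots,g_k)$, then
\begin{equation}\label{eq:quot}
  \fb(B)B'\subseteq\fb(B').
\end{equation}
Indeed, $g_1,\dots,g_k$ followed by a lift of a subsystem of parameters for
$B'$ is a subsystem of parameters for~$B$.

The first lemma is \cite[Satz~2.4.5]{Sch}. We include the standard proof,
whose idea is due to Roberts; compare \cite[Section~8.1]{BH}.

\begin{lem}[Schenzel]\label{lem:ab}
$\fa(B)\subseteq\fb(B)$.
\end{lem}

\begin{proof}
We may assume $n>0$. Let $K_\bullet$ be the Koszul complex of a system of
parameters $f_1,\dots,f_n$. Its homology has finite length, so tensoring it
with the \v{C}ech complex gives a spectral sequence
\[
  E_1^{-p,q}=K_p\otimes H^q_\fn(B)\ \Longrightarrow\ H_{p-q}(K_\bullet).
\]
Hence $H_1(K_\bullet)$ has a filtration with one factor for each
$q=0,\dots,n-1$, namely a subquotient of $K_{q+1}\otimes H^q_\fn(B)$. So
$\fa(B)$ kills $H_1(K_\bullet)$, and also its quotient
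$[(f_1,\dots,f_{n-1}):f_n]/(f_1,\dots,f_{n-1})$.

Now let $f_1,\dots,f_j$ be a subsystem of parameters, and put
$J=(f_1,\dots,f_{j-1})$. Extend it to a system of parameters $f_1,\dots,f_n$
and apply the above to $f_1,\dots,f_{j-1},f_{j+1}^m,\dots,f_n^m,f_j$. By
Krull's intersection theorem,
\[
  \fa(B)\,(J:f_j)\subseteq
  \bigcap_{m>0}\bigl[J+(f_{j+1}^m,\dots,f_n^m)\bigr]=J. \qedhere
\]
\end{proof}

\begin{lem}\label{lem:poly}
Let $Q$ be the localization of $B[T_1,\dots,T_k]$ at a maximal ideal $\fN$
containing~$\fn$. Then $\dim Q=n+k$ and
$\fa(B)Q\subseteq\fa(Q)\subseteq\fb(Q)$.
\end{lem}

\begin{proof}
The map $B\to Q$ is flat and local with closed fiber of dimension~$k$, so
$\dim Q=n+k$. The second inclusion is Lemma~\ref{lem:ab}.

By the Nullstellensatz, each $\fN\cap B[T_1,\dots,T_j]$ is maximal. So to
prove the first inclusion we may adjoin one variable at a time and assume
$k=1$. Then $\fN=\fn B[T]+(g)$ with $g$ monic, and there is an exact sequence
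\[
  H^{p-1}_\fn(B)[T]_g\longrightarrow H^p_\fN(B[T])\longrightarrow
  H^p_\fn(B)[T]\longrightarrow H^p_\fn(B)[T]_g .
\]
The last map is injective because $g$ is monic. Thus $H^0_{\fN Q}(Q)=0$, and
$\ann H^{p-1}_\fn(B)$ kills $H^p_{\fN Q}(Q)$. Take the product over
$1\le p\le n$.
\end{proof}

Statements like the next one are familiar from Goto's theory of
approximately Cohen-Macaulay rings \cite{GotoA}; see also~\cite{CC}.

\begin{lem}\label{lem:key}
Let $x\in\fn\cap\fb(B)$, and suppose that $B/xB$ is Cohen-Macaulay of
dimension $n-1$. Then $xB$ is a Cohen-Macaulay module of dimension~$n$, and
$0:x^2=0:x$.
\end{lem}

\begin{proof}
Choose a system of parameters $f_1,\dots,f_n$ for $B$ with $f_n=x$. Since
$xB\ne0$, the first assertion follows if this sequence is regular on~$xB$.

Let $1\le j\le n$ and $J=(f_1,\dots,f_{j-1})$. The sequence
$f_1,\dots,f_{j-1}$ is regular on $B/xB$, so its first Koszul homology on
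$B/xB$ vanishes. Hence $xB/xJ\to B/J$ is injective, that is, $J\cap xB=xJ$.
Suppose that $f_jxb\in xJ$ with $b\in B$. Since
$V(J,f_jx)=V(J,f_j)\cup V(J,x)$, the sequence $f_1,\dots,f_{j-1},f_jx$ is a
subsystem of parameters. As $x\in\fb(B)$, we get
\[
  b\in J:f_jx\subseteq J:x .
\]
Therefore $xb\in J\cap xB=xJ$, and $f_j$ is regular on $xB/xJ$.

The second assertion is the definition of $\fb(B)$ applied to the
parameter~$x^2$.
\end{proof}

\section{Local equations of a blowing-up}\label{sec:eq}
\setcounter{equation}{0}

Let $(R,\fm)$ be a local ring and $x_1,\dots,x_r\in\fm$, where $r\ge1$. Put
\[
  \fq_0=0,\qquad \fq_i=(x_1,\dots,x_i),\qquad \fc=\fq_1\cdots\fq_r ,
\]
and let $Y$ be the blowing-up of $\spec R$ with center~$\fc$. In this
section we describe the local ring $\cO=\cO_{Y,y}$ at a closed point $y$
of~$Y$. By properness $y$ lies over $\fm$, and its residue field is finite
over $R/\fm$.

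The ideal $\fc\cO$ is invertible, hence so is each of its factors
$\fq_i\cO$. We choose generators $e_i\in\{x_1,\dots,x_i\}$ of $\fq_i\cO$
inductively, starting with $e_1=x_1$. For $i\ge2$, the principal ideal
$\fq_i\cO=(e_{i-1},x_i)\cO$ of the local ring $\cO$ is generated by $e_{i-1}$
or by~$x_i$. So one of the following cases occurs. In each we define $e_i$
and a polynomial $f_i\in R[T_i]$.
\begin{enumerate}
\item[(a)] $x_i=e_{i-1}t_i$ for some $t_i\in\cO$. Put $e_i=e_{i-1}$ and
  $f_i=e_{i-1}T_i-x_i$.
\item[(b)] $e_{i-1}=x_it_i$ for some \emph{non-unit} $t_i\in\cO$. Put
  $e_i=x_i$ and $f_i=x_iT_i-e_{i-1}$.
\end{enumerate}
Map $P=R[T_2,\dots,T_r]$ to $\cO$ by $T_i\mapsto t_i$, and let $\fN$ be the
inverse image of the maximal ideal. Then $\fN$ contains $\fm$ and all the
$f_i$, and it contains $T_i$ in case~(b). It is maximal because $P/\fN$ is a
domain finite over $R/\fm$. We put
\[
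  C=P/(f_2,\dots,f_r),\qquad Q=P_\fN,\qquad L=C_\fN=Q/(f_2,\dots,f_r).
\]
Induction on $i$ shows that $\fq_iC=e_iC$. Moreover
$f_2,\dots,f_i\in\fq_iP$. Therefore
\begin{equation}\label{eq:pres}
  \fq_iL=e_iL
  \quad\text{and}\quad
  L/\fq_iL=Q/[\fq_iQ+(f_{i+1},\dots,f_r)]
\end{equation}
for $1\le i\le r$.

\begin{lem}\label{lem:chart}
$\cO\cong L/H^0_{(x_1)}(L)$.
\end{lem}

\begin{proof}
The element $e=e_1\cdots e_r\in\fc$ generates $\fc\cO$. So $y$ lies in the
affine chart of $Y$ with coordinate ring $R[\fc/e]\subseteq R_e$.

In both cases $f_i=e_iT_i-g_i$ with $g_i\in\fq_i$. Hence $C_e=R_e$, and the
image of $C$ in this ring is $C'=R[g_2/e_2,\dots,g_r/e_r]$. We have
$C'\subseteq R[\fc/e]$ because $g_i/e_i\in\fc/e$, and equality holds because
$\fc C'=eC'$. In $C$ the element $x_1$ divides $e$, and $e$ divides~$x_1^r$.
So the kernel of $C\to C_e$ is $H^0_{(x_1)}(C)$, and
\[
  R[\fc/e]=C/H^0_{(x_1)}(C).
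\]
The canonical map from this ring to $\cO$ sends $T_i$ to $t_i$, since $e_i$
is $\cO$-regular. Thus $y$ corresponds to $\fN$, and we localize at~$\fN$.
\end{proof}

\section{Cohen-Macaulay blowing-ups of local rings}
\setcounter{equation}{0}

We keep the notation of Section~\ref{sec:eq} and put $d=\dim R$. Throughout
this section we assume that
\begin{equation}\label{eq:hyp}
  \begin{cases}
    x_1,\dots,x_r \text{ is a subsystem of parameters for } R;\\
    x_i\in\fa(R/\fq_{i-1}) \text{ for } 1\le i\le r;\\
    R/\fq_r \text{ is Cohen-Macaulay.}
  \end{cases}
\end{equation}
Lemma~\ref{lem:poly}, applied to the rings $R/\fq_i$, gives
\begin{alignat}{2}
  \dim Q/\fq_iQ&=d-i+r-1 &\qquad&(0\le i\le r),\label{eq:dim}\\
  x_i&\in\fb(Q/\fq_{i-1}Q) &&(1\le i\le r).\label{eq:b}
\end{alignat}

\begin{prop}\label{prop:main}
For $1\le i\le r$, the ring $L/\fq_iL$ is Cohen-Macaulay of dimension $d-1$.
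\end{prop}

\begin{proof}
We use descending induction on~$i$. The ring $L/\fq_rL=Q/\fq_rQ$ is a
localization of a polynomial ring over $R/\fq_r$, so it is Cohen-Macaulay.
Its dimension is $d-1$ by~\eqref{eq:dim}.

Let $2\le i\le r$, and assume the assertion for~$i$. In case~(a) we have
$\fq_{i-1}L=\fq_iL$, and there is nothing to prove. In case~(b) we have
\[
  \fq_iL=x_iL,\qquad \fq_{i-1}L=x_iT_iL,\qquad T_i\in\fN .
\]
The variable $T_i$ does not occur in $f_{i+1},\dots,f_r$. So
\eqref{eq:pres} presents $L/x_iL$ as a localization of a polynomial ring in
$T_i$, and $T_i$ is regular on $L/x_iL$. This has two consequences for the
ring $B=L/T_iL$. First, $B/x_iB$ is Cohen-Macaulay of dimension $d-2$.
Second, $x_iL\cap T_iL=x_iT_iL$, so that $x_iL/x_iT_iL\cong x_iB$ and we
have an exact sequence
\[
  0\longrightarrow x_iB\longrightarrow L/\fq_{i-1}L\longrightarrow
  L/\fq_iL\longrightarrow0 .
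\]
It remains to show that $x_iB$ is Cohen-Macaulay of dimension $d-1$.

Put $Q'=Q/\fq_{i-1}Q$. Since $\fq_{i-1}B=0$ and
$f_2,\dots,f_i\in\fq_{i-1}Q+T_iQ$, we have
\[
  B=Q'/(T_i,f_{i+1},\dots,f_r).
\]
By \eqref{eq:dim}, $\dim Q'=d+r-i$. The quotient of $Q'$ by the $r-i+2$
elements $T_i,f_{i+1},\dots,f_r,x_i$ is $B/x_iB$, which has dimension $d-2$.
So these elements form a subsystem of parameters for~$Q'$. It follows that
$\dim B=d-1$, and that $x_i\in\fb(B)$ by \eqref{eq:b} and~\eqref{eq:quot}.
Now apply Lemma~\ref{lem:key} to $B$ and~$x_i$.
\end{proof}

One more application of Lemma~\ref{lem:key} gives Kawasaki's local theorem.

\begin{thm}\label{thm:local}
Under the assumption \eqref{eq:hyp}, the blowing-up $Y$ of $\spec R$ with
center $\fq_1\cdots\fq_r$ is Cohen-Macaulay.
\end{thm}

\begin{proof}
It suffices to treat the local ring $\cO$ at a closed point. We have
$\dim Q=d+r-1$ by \eqref{eq:dim}, and $L/x_1L=Q/(f_2,\dots,f_r,x_1)$ is
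Cohen-Macaulay of dimension $d-1$ by Proposition~\ref{prop:main}. So
$f_2,\dots,f_r,x_1$ is a subsystem of parameters for~$Q$. Hence $\dim L=d$,
and $x_1\in\fb(L)$ by \eqref{eq:b} and~\eqref{eq:quot}. By
Lemma~\ref{lem:key}, the module $x_1L$ is Cohen-Macaulay and
$H^0_{(x_1)}(L)=0:_Lx_1$. Finally, Lemma~\ref{lem:chart} gives
\[
  \cO\cong L/(0:_Lx_1)\cong x_1L . \qedhere
\]
\end{proof}

\section{The proof of Theorem~\ref{mthm}}\label{sec:proof}
\setcounter{equation}{0}

Let $X$ be as in Theorem~\ref{mthm}. We shall find a center on $X$ which
satisfies \eqref{eq:hyp} at each of its points.

We first reduce to the case where $X$ is irreducible. Let $U_j$ be the open
subscheme obtained by removing all irreducible components but the $j$-th, and
let $X_j$ be its scheme-theoretic closure in~$X$. The $X_j$ are irreducible
and quasi-projective. The finite morphism $\coprod X_j\to X$ is an
isomorphism over $\coprod U_j$, which is dense on both sides. So it is enough
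to Macaulayfy each~$X_j$.

Let $X$ be irreducible, and let $\cL$ be an ample invertible sheaf on it. We
use the following standard facts \cite[Chapter~V, \S\S6, 7, 10]{RD}. The
scheme $X$ has finite dimension $n$ and has a dualizing complex $D^\bullet$.
The codimension function $v\colon X\to\mathbb Z$ of $D^\bullet$ increases by
$1$ under every immediate specialization. For a coherent sheaf $\cF$ and a
point $p$, local duality says that $H^k_{\fm_p}(\cF_p)$ is the Matlis dual of
$\sExt^{v(p)-k}(\cF,D^\bullet)_p$; in particular these two modules have the
same annihilator.

Shift $D^\bullet$ so that $v$ vanishes at the generic point of~$X$. Then
$v(p)=\dim\cO_{X,p}\le n$ for all~$p$. We construct closed subschemes
$X=Z_0\supseteq Z_1\supseteq\cdots$ such that $v=i$ at every generic point
of~$Z_i$. This property implies that
\begin{equation}\label{eq:codim}
  \dim\cO_{Z_i,p}=v(p)-i\qquad\text{for all }p\in Z_i .
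\end{equation}
Suppose that $Z_i$ has been constructed, and consider the coherent ideal
\[
  \fa_i=\prod_{j=i+1}^{n}\ann\sExt^j(\cO_{Z_i},D^\bullet)\subseteq\cO_X .
\]
By local duality and \eqref{eq:codim},
\begin{equation}\label{eq:stalk}
  \fa_i\,\cO_{Z_i,p}=\fa(\cO_{Z_i,p})\qquad\text{for all }p\in Z_i .
\end{equation}
In particular $\fa_i$ is the unit ideal at each generic point $\eta$
of~$Z_i$. Since $\cL$ is ample, the ideal
$\bigoplus_{m>0}\Gamma(X,\fa_i\cL^{m})$ of
$\bigoplus_{m\ge0}\Gamma(X,\cL^{m})$ is not contained in the homogeneous
prime ideal of sections vanishing at~$\eta$. By homogeneous prime avoidance
there are $m>0$ and $z_{i+1}\in\Gamma(X,\fa_i\cL^{m})$ such that $z_{i+1}$,
as a section of $\cL^m$, vanishes at no generic point of~$Z_i$. Let $Z_{i+1}$
be its zero scheme in~$Z_i$. If $p$ is a generic point of $Z_{i+1}$, then
$\dim\cO_{Z_i,p}=1$ by the principal ideal theorem, so $v(p)=i+1$ as
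required. Since $v\le n$, we have $Z_{n+1}=\emptyset$.

Let $\cI_i$ be the ideal of $Z_i$, and let $\pi\colon Y\to X$ be the
blowing-up with center $\cI_1\cdots\cI_n$. It is proper, and it is an
isomorphism over the dense open set $X\setminus Z_1$. The inverse image of
this set is the complement of an effective Cartier divisor, hence dense. So
$\pi$ is birational.

Let $p\in X$ and $R=\cO_{X,p}$, and let $r$ be the largest integer with
$p\in Z_r$. A trivialization of $\cL$ near $p$ turns $z_1,\dots,z_{r+1}$ into
elements $x_1,\dots,x_{r+1}$ of $R$. With $\fq_i=(x_1,\dots,x_i)$ we have
$\cO_{Z_i,p}=R/\fq_i$ for $i\le r$, and $x_{r+1}$ is a unit. By
\eqref{eq:codim}, the sequence $x_1,\dots,x_r$ is a subsystem of parameters
for~$R$. By \eqref{eq:stalk}, $x_i\in\fa(R/\fq_{i-1})$ for $1\le i\le r+1$.
For $i=r+1$ this says that $R/\fq_r$ is Cohen-Macaulay.

If $r=0$, then $Y\times_X\spec R=\spec R$ is therefore Cohen-Macaulay. If
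$r\ge1$, then \eqref{eq:hyp} holds, and $Y\times_X\spec R$ is the blowing-up
of $\spec R$ with center $\fq_1\cdots\fq_r$. It is Cohen-Macaulay by
Theorem~\ref{thm:local}. As $p$ was arbitrary, $Y$ is Cohen-Macaulay, and
$\pi$ is a Macaulayfication of~$X$. \qed

\end{document}
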